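\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\cs}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zin}{Z_{\mathrm{in}}}
\newcommand{\Zout}{Z_{\mathrm{out}}}

\title[The matroids with cycle systems]{Cycle systems, strongly unimodular matrices,\\ and the structure of matroids that admit them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cycle system is a family of cycles of a matroid that overlap in the way the vertex cuts of a graph do. Corry, Dochtermann, McClain, Perkinson, and Yi proved Stanley's $h$-vector conjecture for every matroid that has one, and asked for a description of these matroids. We solve this problem: a matroid has a cycle system if and only if its dual is represented by a strongly unimodular matrix. All such matroids are therefore built from incidence matrices of graphs and their transposes by three gluing operations. An internally $4$-connected matroid has a cycle system if and only if it is cographic or is the cycle matroid of a cone, and we find all of its cycle systems. We also prove two conjectures of Dochtermann, Huang, Mawhinney, Oh, and Xu on expressing circuits as unique unions.
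\end{abstract}

\maketitle

\section{Introduction}

Chip-firing on a connected graph $G$ with a chosen sink produces a finite set of nonnegative integer vectors, the \emph{$G$-parking functions}. Merino \cite{Merino} showed that they form a pure multicomplex whose degree sequence is the $h$-vector of the cographic matroid $M(G)^*$. This is a central case of the following conjecture, which has been open since 1977.

\begin{conj}[\cite{Stanley}]\label{conj:Stanley}
For every matroid $M$ there is a pure multicomplex whose degree sequence is the $h$-vector of $M$.
\end{conj}

Corry, Dochtermann, McClain, Perkinson, and Yi \cite{CDMPY} isolated the property of vertex cuts behind Merino's argument. The \emph{unique union} of a family of sets consists of the elements that lie in exactly one of them. A \emph{cycle system} for a matroid of corank $g$ is a family of $g$ cycles (unions of circuits) such that every nonempty subfamily has a dependent unique union. Each cycle system defines a set of coparking functions, and these prove Conjecture~\ref{conj:Stanley} for the underlying matroid \cite[Proposition 4.3, Theorem 4.5]{CDMPY}.

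There are two basic examples. The cuts at all but one vertex of a connected graph $G$ form a \emph{star system} for $M(G)^*$. If a simple graph is a cone, meaning that some vertex $v$ is adjacent to all the others, then the triangles through $v$ form a \emph{cone system} for its cycle matroid. This recovers a theorem of Kook \cite{Kook}. On the other hand, $M(K_{3,3})$ has no cycle system, so the class is not closed under minors. The first open problem of \cite{CDMPY}, Problem~6.1, asks for a description of all matroids with cycle systems. Dochtermann, Huang, Mawhinney, Oh, and Xu \cite{DHMOX} have since shown that these matroids are regular.

\subsection{Our contributions}
We give a complete answer. Call a square matrix \emph{triangular} if it becomes so after permuting its rows and columns. A matrix with entries $0,\pm1$ is \emph{strongly unimodular} if each of its nonsingular square submatrices is triangular.

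\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
A matroid $M$ has a cycle system if and only if $M^*$ is the column matroid of a strongly unimodular matrix.
\end{theorem}

The description is constructive. The matrices in question are assembled from incidence matrices of graphs and their transposes by gluing, splicing, and joining, as defined in Section~\ref{sec:structure}. These two kinds of pieces are the ones behind star systems and cone systems. When the matroid is well connected, no assembly is possible.

\begin{theorem}[Theorem~\ref{thm:i4c}, Corollary~\ref{cor:graphs}]
Every cycle system of an internally $4$-connected matroid with at least four elements is a star system or a cone system. In particular, a $4$-connected simple graph has a cycle system if and only if it is planar or a cone.
\end{theorem}

It follows that $K_n$ has exactly $n$ cycle systems for $n\ge5$, which answers \cite[Question 6.3]{CDMPY}. Our decomposition applies to every cycle system consisting of circuits, and this yields one more result.

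\begin{theorem}[Theorem~\ref{thm:unique}]
In a cycle system consisting of circuits, suppose that the unique union of some subfamily is a circuit. Then no element lies in three members of that subfamily.
\end{theorem}

This proves both conjectures stated in the introduction of \cite{DHMOX}.

We do not settle Conjecture~\ref{conj:Stanley}. Our results determine exactly which cases of it can be proved with cycle systems. Among internally $4$-connected matroids, these are just the cases of Merino and Kook.

The ``if'' direction of Theorem~\ref{thm:A} is easy. For the converse one would like to use the incidence matrix of the given cycle system, but that matrix can have the wrong form, even for a series-parallel graph (Example~\ref{ex:pinch}). We show that every such failure comes from a $2$-separation of a special kind, and that it can be repaired there.

\subsection{Related work}
Strongly unimodular matrices were introduced by Crama, Hammer, and Ibaraki \cite{CHI}, who proved the characterization that we take as the definition. Yannakakis \cite{Yannakakis} decomposed the subclass of restricted unimodular matrices into incidence matrices and their transposes. Conforti and Rao \cite{CR} showed that all strongly unimodular matrices are composed from restricted ones; see also \cite{CLP}. The operations in Section~\ref{sec:structure} are theirs. What is new is that cycle systems lead to this class.

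We use the regularity theorem of \cite{DHMOX}. The device of enlarging a subfamily until its unique union has only one possible circuit appears in \cite[Theorem 3.10]{CDMPY} and in \cite{DHMOX}, and we iterate it in Section~\ref{sec:splits}. Oh \cite{Oh} recently relaxed the definition of a coparking function so as to treat some graphs that have no cycle system, including the Wagner and Petersen graphs.

\subsection{Organization}
Section~\ref{sec:prelim} translates cycle systems into the language of binary matrices and bipartite graphs. Section~\ref{sec:splits} shows that a system either splits into smaller ones or has a property we call tightness. Section~\ref{sec:tight} analyzes tight systems. Section~\ref{sec:main} proves the characterization, and Section~\ref{sec:unique} treats circuits as unique unions. Section~\ref{sec:questions} lists open questions.

\section{Preliminaries}\label{sec:prelim}

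We follow \cite{Oxley} for matroid theory, and we often omit braces around singletons.

\subsection{Cycle systems and binary matrices}
We need the following known results.

\begin{thm}\label{thm:known}
Let $M$ be a matroid with a cycle system.
\begin{enumerate}
\item $M$ has a cycle system consisting of circuits. If $M$ is connected, then all of its cycle systems consist of circuits \cite[Theorem 3.10, Corollary 3.14]{CDMPY}.
\item Every contraction of $M$ has a cycle system \cite[Proposition 3.6, Corollary 3.14]{CDMPY}.
\item $M$ is regular, and in particular binary \cite{DHMOX}.
\end{enumerate}
\end{thm}

We identify subsets of a finite set $E$ with vectors over $\F_2$, so that $+$ is symmetric difference. Let $\cs=(C_i)_{i\in I}$ be a family of subsets of $E$. Its incidence matrix $A$ has \emph{rows} $I$ and \emph{columns} $E$. Its incidence graph $\Gamma$ is the bipartite graph on $I\sqcup E$ in which $i$ is adjacent to the elements of $C_i$. We do not distinguish between a row $i$ and the set $C_i$.

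For $\sigma\subseteq I$, the \emph{$\sigma$-degree} of a column is the number of rows in $\sigma$ that contain it. Write $U(\sigma)$ for the unique union, which is the set of columns of $\sigma$-degree one, and put $S(\sigma)=\sum_{i\in\sigma}C_i$. Then
\[
U(\sigma)\subseteq S(\sigma)\qquad\text{and}\qquad U(\sigma\cup\sigma')\subseteq U(\sigma)\cup U(\sigma').
\]
The elements of $U(I)$ are called \emph{free}, and the sets $S(\sigma)$ are called \emph{codewords}. The minimal nonempty codewords are the circuits of a binary matroid $M(\cs)$, whose dual is the column matroid of $A$.

\begin{defn}
The family $\cs$ is a \emph{system} if
\begin{enumerate}
\item[(S1)] $U(\sigma)$ contains a nonempty codeword for every nonempty $\sigma\subseteq I$, and
\item[(S2)] every row is a circuit of $M(\cs)$.
\end{enumerate}
\end{defn}

If all unique unions are nonempty, then the rows are linearly independent. Hence the cycle systems of a binary matroid $M$ that consist of circuits are exactly the systems with $M(\cs)=M$. In a system, each codeword $z$ equals $S(\tau)$ for a unique set $\tau=\tau(z)$, which we call its \emph{expansion}.

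\begin{lemma}\label{lem:basic}
Let $\cs$ be a system.
\begin{enumerate}
\item If $D$ is a circuit, then $U(\tau(D))=D$.
\item If $\lambda\ne\emptyset$ and $a$ is a row outside $\lambda$, then $U(\lambda)\not\subseteq C_a$.
\item Deleting a row that contains a free element leaves a system.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the set $U(\tau(D))$ is dependent and lies in $S(\tau(D))=D$. If (2) fails, then $U(\lambda\cup a)\subseteq C_a\setminus U(\lambda)$ is a proper subset of a circuit, contrary to (S1). For (3), a codeword that avoids the free element does not have that row in its expansion.
\end{proof}

We also use the standard fact that in a connected binary matroid, the circuits through a fixed element $e$ span the circuit space. Indeed, a nonzero linear functional on the circuit space defines a connected single-element extension of the dual. That extension has a cocircuit containing $e$ and the new element, so the functional is nonzero on some circuit through $e$.

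\subsection{Triangular submatrices and odd thetas}

\begin{defn}
A family is \emph{hereditary} if every nonempty $\sigma\subseteq I$ has a nonempty subset $\lambda$ with $S(\lambda)\subseteq U(\sigma)$. An \emph{odd theta} is a subgraph of $\Gamma$ formed by three internally disjoint paths from a row to a column.
\end{defn}

Thus a hereditary family with independent rows satisfies (S1), and so do all of its subfamilies. A cycle of $\Gamma$ together with a chord is an odd theta.

\begin{lemma}\label{lem:theta}
Let $\cs$ be any family.
\begin{enumerate}
\item $\cs$ is hereditary if and only if every square submatrix of $A$ that is nonsingular over $\F_2$ is triangular.
\item If $\Gamma$ contains no odd theta, then $\cs$ is hereditary.
\item If $\Gamma$ contains an odd theta but no $4$-cycle, then it contains an induced odd theta. The rows and columns of an induced odd theta form a nonsingular square submatrix of $A$.
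\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\lambda\subseteq\sigma$, we have $S(\lambda)\subseteq U(\sigma)$ exactly when $S(\lambda)$ avoids the columns of $\sigma$-degree at least two. So $\cs$ fails to be hereditary if and only if some nonempty nonsingular square submatrix has at least two ones in each column. Such a matrix is not triangular. Conversely, a nonsingular matrix that is not triangular reduces to one of this kind when we repeatedly delete a column with a single one, together with the row of that one.

(2) Suppose that there is a submatrix as in the proof of (1). Its graph has an odd number of perfect matchings. The number is not one, since a bipartite graph with a unique perfect matching has a column of degree one. Keep only the edges that lie in some perfect matching. If every component of the result were an edge or a cycle, then the number of perfect matchings would be a power of two. So some component is neither. That component is built from an edge by successively attaching paths of odd length \cite[Theorem 4.1.6]{LP}, and its first two paths give an odd theta.

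(3) Take an odd theta $\Theta$ with as few vertices as possible, and suppose that $\Gamma$ has a further edge between two of its vertices. That edge is a chord of a cycle of $\Theta$. By minimality this cycle contains every vertex of $\Theta$, so it has two chords. If they do not cross, then one is a chord of a shorter cycle, a contradiction. If they cross, then their ends cut the cycle into four arcs, of which two opposite ones have odd length. Deleting either odd arc leaves an odd theta, so both are single edges. With the chords they form a $4$-cycle, again a contradiction. Finally, an odd theta has exactly three perfect matchings, so its matrix is square with odd determinant.
\end{proof}

\section{Splitting a system}\label{sec:splits}

\subsection{Splits}
We first describe how systems are put together across a $2$-separation.

\begin{defn}
A \emph{split} of a family $\cs$ is a pair $(J,X)$, with $J\subseteq I$ and $X\subseteq E$, such that:
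\begin{enumerate}
\item every row in $J$ is contained in $X$;
\item the set $P$ of rows outside $J$ that meet $X$ is nonempty, and no row of $P$ is contained in $X$;
\item the \emph{traces} $K_i=C_i\cap X$, for $i\in P$, are congruent modulo the span of the rows in $J$.
\end{enumerate}
The split is \emph{proper} if $|X|\ge2$ and $|E\setminus X|\ge2$. Let $p$ be a new element. The \emph{outer family}, on $(E\setminus X)\cup p$, consists of the rows outside $J$, with each trace replaced by $p$. For each $i\in P$, the \emph{$i$-th inner family}, on $X\cup p$, consists of the rows in $J$ together with $K_i\cup p$.
\end{defn}

\begin{lemma}\label{lem:split}
A family with a split is a system if and only if its outer family and all of its inner families are systems. In that case its matroid is the $2$-sum along $p$ of the inner and outer matroids.
\end{lemma}

\begin{proof}
The inner families have a common span $\Zin$. Let $\Zout$ be the span of the outer family. For $z_1\subseteq X$ and $z_2\subseteq E\setminus X$, the set $z_1\cup z_2$ is a codeword of $\cs$ if and only if
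\begin{equation}\label{eq:glue}
z_1\in\Zin\text{ and }z_2\in\Zout,\qquad\text{or}\qquad z_1\cup p\in\Zin\text{ and }z_2\cup p\in\Zout .
\end{equation}
Under either hypothesis of the lemma, $\{p\}$ lies in neither $\Zin$ nor $\Zout$. This is clear if the inner and outer families are systems. If $\cs$ is a system, it holds because the proper subset $K_i$ of the circuit $C_i$ is not a codeword. So \eqref{eq:glue} describes a $2$-sum. By the usual description of the circuits of a $2$-sum, (S2) holds for $\cs$ if and only if it holds for the inner and outer families. It remains to compare (S1).

Suppose that the inner and outer families satisfy (S1), and let $\sigma\ne\emptyset$. If $\sigma\subseteq J$, use any inner family. Otherwise the outer unique union of $\sigma\setminus J$ contains a nonempty word of $\Zout$. If this word avoids $p$, we are done. If it contains $p$, then $\sigma\cap P$ is a single row $i$. In the $i$-th inner family, the unique union of $(\sigma\cap J)\cup i$ contains a nonempty word of $\Zin$. Either that word avoids $p$, or it combines with the outer word by \eqref{eq:glue}. In both cases we obtain a nonempty codeword in $U(\sigma)$.

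Conversely, suppose that $\cs$ is a system. Let $i\in P$, let $\emptyset\ne\sigma\subseteq J\cup i$, and take a nonempty codeword $z_1\cup z_2\subseteq U(\sigma)$. If $z_2=\emptyset$, then $z_1\in\Zin$. Otherwise $i\in\sigma$, and $z_2$ is a proper subset of $C_i$, so it is not a codeword. Then $z_1\cup p\in\Zin$. This proves (S1) for the inner families.

Now let $\emptyset\ne\sigma\subseteq I\setminus J$. Suppose first that $|\sigma\cap P|\le1$. Then $U(\sigma)\cap X$ is empty or a single trace, so it contains no nonempty codeword. By \eqref{eq:glue}, a nonempty codeword in $U(\sigma)$ therefore gives a nonempty word of $\Zout$ in the outer unique union. If $|\sigma\cap P|\ge2$, fix $c\in\sigma\cap P$. For each other $i\in\sigma\cap P$, choose $\lambda_i\subseteq J$ with $S(\lambda_i)=K_c+K_i$, and let $\rho$ be the union of $\sigma$ and all the $\lambda_i$. Every element of $X$ has even degree in each set $\lambda_i\cup\{c,i\}$, so $U(\rho)$ avoids $X$. Thus $U(\rho)$ is the outer unique union of $\sigma$, and the nonempty codeword it contains lies in $\Zout$.
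\end{proof}

When all traces are equal, this construction is the $2$-sum of \cite[Proposition 3.16]{CDMPY}. Unequal traces are the source of the difficulty mentioned in the introduction.

\begin{example}\label{ex:pinch}
Let
\[
C_1=\{1,2,4,6\},\quad C_2=\{1,3,5,7\},\quad C_3=\{2,3\},\quad C_4=\{4,5\},\quad C_5=\{2,5,8\}.
\]
There is a split with $J=\{3,4,5\}$ and $X=\{2,3,4,5,8\}$, whose traces are $\{2,4\}$ and $\{3,5\}$. The inner matroid is a triangle with all edges doubled, and the outer matroid is a triangle with one edge doubled. The rows of the inner and outer families are circuits, and their incidence graphs have only one cycle each. By Lemmas~\ref{lem:theta} and~\ref{lem:split}, $\cs$ is a system. It is not hereditary, because the rows $1,2,3,5$ and the columns $1,2,3,5$ induce an odd theta.
\end{example}

\subsection{Pinches}
We next show that a split can be detected from a small configuration of rows.

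\begin{defn}
A \emph{pinch} is a nonempty set $\lambda$ of rows such that $U(\lambda)$ lies in the union of at most two rows outside $\lambda$. A system is \emph{tight} if it has no pinch and no two of its rows share two elements.
\end{defn}

The second condition says that $\Gamma$ has no $4$-cycle. Both conditions pass to subfamilies.

\begin{thm}\label{thm:split}
A system that is not tight has a proper split. If it has a pinch, then it has a split with two different traces.
\end{thm}

\begin{proof}
If there is a pinch $\lambda$, let $c$ and $a$ be rows outside $\lambda$ with $U(\lambda)\subseteq C_c\cup C_a$. By Lemma~\ref{lem:basic}(2), neither row alone contains $U(\lambda)$. If there is no pinch, let $c$ and $a$ share two elements and put $\lambda=\emptyset$. Set $\rho_0=\lambda\cup\{c,a\}$. In both cases $U(\rho_0)$ is contained in $C_c+C_a$, is disjoint from $U(\lambda)$, and contains neither $C_c$ nor $C_a$. Write $M=M(\cs)$.

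\smallskip
\noindent\emph{A circuit met by only two rows of its expansion.}
Choose a maximal $\rho\supseteq\rho_0$ with $U(\rho)\subseteq U(\rho_0)$. Take a circuit $D\subseteq U(\rho)$ and put $\tau=\tau(D)$. Since $U(\rho\cup\tau)\subseteq U(\rho)\cup D$, maximality gives $\tau\subseteq\rho$. Each element of $D$ lies in $C_c$ or $C_a$, and in no other row of $\rho$. Moreover $D$ is contained in neither circuit. Hence $c,a\in\tau$, these are the only rows of $\tau$ that meet $D$, and $|D|\ge2$.

Put $\mu=\tau\setminus\{c,a\}$, $K_c=C_c\setminus D$, and $K_a=C_a\setminus D$. The sets $K_c$ and $K_a$ are nonempty, and $K_c+K_a=S(\mu)$. If $\mu=\emptyset$, then $D=C_c+C_a$ and so $U(\lambda)\subseteq C_c\cap C_a$, which forces $\lambda=\emptyset$. Thus $K_c\ne K_a$ when there is a pinch. In either case $|K_c\cup K_a|\ge2$.

\smallskip
\noindent\emph{Chains of ears.}
Call a circuit of $M/D$ an \emph{ear}. For each ear $Q$, fix a circuit $\widehat Q$ of $M$ with $\widehat Q\setminus D=Q$. Given ears $Q_1,\dots,Q_r$, put
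\[
\tau_s=\tau\cup\tau(\widehat Q_1)\cup\dots\cup\tau(\widehat Q_s)\qquad(0\le s\le r).
\]
We call $(Q_1,\dots,Q_r)$ a \emph{chain} if the ears lie in distinct components of $M/D$ and each $Q_s$ contains an element $e_s$ of $\tau_{s-1}$-degree at least two. The empty chain is allowed. For a chain, Lemma~\ref{lem:basic}(1) gives
\begin{equation}\label{eq:chain}
U(\tau_r)\subseteq D\cup(Q_1\setminus e_1)\cup\dots\cup(Q_r\setminus e_r).
\end{equation}
The union of the sets $Q_s\setminus e_s$ is independent in $M/D$, so $D$ is the only circuit in the right side. By (S1) we have $D\subseteq U(\tau_r)$. Consequently $c$ and $a$ are the only rows of $\tau_r$ that meet $D$.

Let $X$ be the union of the components of $M/D$ that contain an ear of some chain. Let $J$ be the set of rows other than $c$ and $a$ that belong to $\tau_r$ for some chain. We make two observations.

First, $C_j\setminus D\subseteq X$ for every $j\in J\cup\{c,a\}$. To see this, take a chain with $j\in\tau_r$, and let $f\in C_j\setminus D$. If the component of $f$ contains some $Q_s$, then $f\in X$. Otherwise $f$ has $\tau_r$-degree at least two, by \eqref{eq:chain}. Since $f$ lies in a circuit of $M$, it lies in an ear, and that ear extends the chain. So again $f\in X$.

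Second, every codeword contained in $X\cup D$ has its expansion in $J\cup\{c,a\}$. Indeed, the last ear $Q_r$ of a chain may be replaced by any ear through $e_r$, and these ears span the circuit space of their component. So a codeword in $X\cup D$ is a sum of circuits $\widehat Q$ that occur in chains, and possibly $D$.

\smallskip
\noindent\emph{The split.}
The rows in $J$ avoid $D$, so they lie in $X$ by the first observation. The traces of $c$ and $a$ on $X$ are $K_c$ and $K_a$, and these are congruent modulo the span of $J$ because $\mu\subseteq J$.

Let $i\notin J$ be any row that meets $X$. Since $X$ is a union of components of $M/D$, the set $C_i\cap X$ lies in the circuit space of $M/D$. It therefore equals $z\setminus D$ for a codeword $z\subseteq X\cup D$. By the second observation, it is congruent to $\emptyset$ or to $K_c$ modulo the span of $J$. In the first case it would be a nonempty codeword in the circuit $C_i$, which would put $C_i$ in the span of $J$. So it is congruent to $K_c$. Also $C_i\not\subseteq X$, since otherwise the proper subset $K_c$ of $C_c$ would be a codeword. Hence $(J,X)$ is a split. It is proper because $K_c\cup K_a\subseteq X$ and $D\subseteq E\setminus X$.
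\end{proof}

A proper split gives a $2$-separation, so we obtain the following.

\begin{cor}\label{cor:3conn}
Every system whose matroid is $3$-connected is tight.
\end{cor}

\section{Tight systems}\label{sec:tight}

This section is devoted to the following theorem.

\begin{thm}\label{thm:tight}
The incidence graph of a tight system contains no odd theta.
\end{thm}

\subsection{Hubs and tripods}
Let $D$ be a circuit of a tight system, and put $\tau=\tau(D)$. Let $H$ be the subgraph of $\Gamma$ induced by $\tau$ and those elements outside $D$ that lie in a row of $\tau$. Every column of $H$ has even degree in $H$. We call it \emph{plain} if that degree is two. If all columns of $H$ are plain, we regard them as the edges of a graph $G$ on the vertex set $\tau$. Two edges of $G$ are \emph{in series} if they lie in the same cycles of $G$. This is an equivalence relation, and the cut edges, if there are any, form one class.

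A \emph{hub} $W$ is either a column of $H$ that is not plain, or a path of $\Gamma$ that joins two distinct plain columns and has no other vertex in $H$. The \emph{ports} of $W$ are the edges of $H$ incident with $W$. Each port leads to a row of $\tau$. A hub has at least four ports. As $\Gamma$ has no $4$-cycle, any four ports lead to at least three distinct rows.

A \emph{tripod} for $W$ is a subgraph of $H-W$ formed by three paths that start at a common row, are otherwise disjoint, and end at the rows of three different ports. The paths may be trivial.

\begin{lemma}\label{lem:hub}
Let $W$ be a hub.
\begin{enumerate}
\item A tripod for $W$, together with $W$ and three ports, contains an odd theta.
\item Suppose that all columns of $H$ are plain and that $G$ is connected. If the ends of $W$ are not in series, then $W$ has a tripod.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear if $W$ is a column. If $W$ is a path, then two of the three ports are at the same end $y$, and we extend the third path along $W$ to $y$.

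For (2), let the ends be $y$ and $y'$, where some cycle of $G$ contains $y$ but not $y'$. One component of $G-y-y'$ then contains both ends of $y$ and an end of $y'$. A spanning tree of that component contains a tripod.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}
Suppose that $\cs$ is a counterexample with as few rows as possible. Choose a circuit $D\subseteq U(I)$, and define $\tau$ and $H$ as above. Let $T$ be the set of rows of $\tau$ that meet $D$, and call them \emph{terminals}. A terminal contains a free element, so deleting it leaves a tight system. By minimality,
\begin{equation}\label{eq:T}
\text{every odd theta contains every terminal.}
\end{equation}
By Lemma~\ref{lem:hub}(1), every tripod also contains every terminal.

Fix an induced odd theta $\Theta$, and let $\sigma$ be its set of rows. No column of $\Theta$ is free, so $S(\tau)=D$ avoids these columns. The matrix of $\Theta$ is nonsingular, so $\tau\not\subseteq\sigma$. In particular $\tau\setminus T\ne\emptyset$. Each element of $U(\tau\setminus T)$ has even $\tau$-degree and hence lies in a terminal. As there is no pinch, $|T|\ge3$.

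\medskip
\noindent\textbf{Step 1.} \emph{Every row $b\in\tau\setminus T$ is joined to three distinct terminals by paths in $H$ that share only $b$.} We call these paths a \emph{fan}.

If not, then by Menger's theorem a set $V$ of at most two vertices other than $b$ meets every path in $H$ from $b$ to $T$. Let $\lambda$ be the set of rows in the component of $H-V$ that contains $b$. It contains no terminal. So each $e\in U(\lambda)$ has even $\tau$-degree and lies in a row of $\tau\setminus\lambda$. Either $e$ or that row belongs to $V$. Thus at most two rows outside $\lambda$ cover $U(\lambda)$, and $\lambda$ is a pinch.

\medskip
\noindent\textbf{Step 2.} \emph{No hub has a tripod whose columns are all plain.}

Suppose that $Y_0$ is such a tripod for $W$, and let $r$ be the row of a fourth port. If $r\notin Y_0$, then $r$ is not a terminal. One path of its fan avoids $W$, because $W$ has at most two vertices in $H$. Follow this path until it first meets $Y_0$. It does so at a row, since each column of $Y_0$ has both of its $H$-edges in $Y_0$. Add this path to $Y_0$, and call the resulting tree $Y$. If $r\in Y_0$, put $Y=Y_0$.

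In either case $Y$ consists of a path $\beta$ between rows $u$ and $v$, two \emph{legs} starting at $u$, and two legs starting at $v$. These five paths may be trivial, and they meet only at $u$ and $v$. The legs end at the rows of four different ports. Omitting any one leg leaves a tripod, so $T\subseteq\beta$.

The legs end at three or more distinct rows, so one of them ends at a row $b\notin\beta$. Let a fan from $b$ end at terminals $t_1,t_2,t_3$, in this order along $\beta$ from $u$ to $v$. Let $\beta^\circ$ be the part of $\beta$ strictly between $t_1$ and $t_3$. The fan path from $b$ to $t_2$ avoids $t_1$ and $t_3$. Let $x$ be its last vertex that is the row of a port or belongs to $Y\setminus\beta^\circ$. Let $z$ be its first vertex in $\beta^\circ$ at or after $x$, and let $R$ be the subpath from $x$ to $z$. Then $R$ has no interior vertex in $Y$. It also avoids $W$, since a vertex that follows a vertex of $W$ is the row of a port.

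If $x\in\beta\setminus\beta^\circ$, replace the part of $\beta$ between $x$ and $z$ by $R$. This produces a tripod that misses $t_1$ or $t_3$. Otherwise $x$ lies on a leg but not on $\beta$, or it is the row of a fifth port. By symmetry, assume that $x$ is not on a leg at $v$. Go from $v$ along $\beta$ to $z$, and then along $R$ to $x$. If $x$ is on a leg, continue to the end of that leg. This path and the two legs at $v$ form a tripod that misses $t_1$. Both cases are impossible.

\medskip
\noindent\textbf{Step 3.} \emph{All columns of $H$ are plain, the graph $G$ is connected, and the ends of every hub are in series.}

Fix a terminal, and let $K$ be the set of rows reachable from it in $H$ through plain columns. By Step 2, no column of $H$ has three rows in $K$. Suppose that $K\ne\tau$. The set $U(\tau\setminus K)$ is dependent. It does not contain $D$, since it misses the free elements of the fixed terminal. So it has an element $e\notin D$. This column has an odd number of rows in $K$, hence exactly one. Then $e$ is a plain column joining $K$ to $\tau\setminus K$, which is absurd. So $K=\tau$, and the first two assertions follow. The third follows from Lemma~\ref{lem:hub}(2) and Step 2.

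\medskip
\noindent\textbf{Step 4.} \emph{The final contradiction.}

Let $\Gamma'=\Gamma-D$, which contains $\Theta$. A component of $\Gamma'-H$ has no neighbor in $\tau$. By Step 3, its neighbors in $H$ lie in a single series class of $G$.

Let $\mathcal S$ be the class of cut edges if $G$ has a cut edge, and any series class otherwise. Every edge outside $\mathcal S$ lies in a cycle of $G-\mathcal S$. So every other series class lies within one component of $G-\mathcal S$. For a component $N$ of $G-\mathcal S$, let $N^+$ consist of the rows and columns of $N$, together with all components of $\Gamma'-H$ adjacent to a column of $N$. We have shown that the only edges of $\Gamma'$ leaving $N^+$ join a row of $N$ to a column in $\mathcal S$. By Step 1, if $N$ is incident with at most two members of $\mathcal S$, then $N$ contains a terminal.

Suppose that $G$ has a cut edge. Then two components of $G-\mathcal S$ are each incident with just one cut edge. Both contain terminals, and a single column separates them in $\Gamma'$. This contradicts \eqref{eq:T}, because $\Theta$ is $2$-connected. So $G$ has no cut edge.

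The set $\sigma\cap\tau$ is nonempty and the matrix of $\Theta$ is nonsingular. Hence some column $y$ of $\Theta$ has odd degree in $\sigma\cap\tau$. This column is an edge of $G$ with one end $a\in\sigma$ and one end $b\notin\sigma$. A cycle of $\Theta$ through the edge from $a$ to $y$ leaves $H$ at $y$ and returns at another column. So the series class of $y$ has at least two members. Take this class as $\mathcal S$.

The components of $G-\mathcal S$ are arranged in a ring of length $|\mathcal S|$. Each is incident with exactly two members of $\mathcal S$, and so each contains a terminal. Let $N$ be the component containing $b$. In $\Theta$ there are two internally disjoint paths from a terminal in $N$ to a terminal in another component. One of them must leave $N^+$ through $y$. But the only neighbor of $y$ in $N^+$ is $b$, and $b\notin\Theta$. This contradiction completes the proof. \qed

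\section{The matroids with cycle systems}\label{sec:main}

\subsection{Building blocks}\label{sec:structure}
A bipartite graph is \emph{basic} if all of its columns, or all of its rows, have degree at most two. We use three operations on disjoint bipartite graphs $\Gamma_1$ and $\Gamma_2$.

\begin{itemize}
\item \emph{Gluing.} Take the disjoint union, and optionally identify a vertex of $\Gamma_1$ with a vertex of $\Gamma_2$ of the same type (row or column).
\item \emph{Splicing.} Delete from $\Gamma_1$ a column whose neighbors are exactly two rows $r,r'$. Delete from $\Gamma_2$ a row whose neighbors are exactly two columns $y,y'$. Add the edges $ry$ and $r'y'$.
\item \emph{Joining.} Let $p_1$ be a column of $\Gamma_1$ with a single neighbor $r$, and let $p_2$ be a column of $\Gamma_2$. Delete $p_1,p_2,r$, and make every former neighbor of $p_2$ adjacent to every remaining former neighbor of $r$.
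\end{itemize}

The next result is essentially due to Yannakakis \cite{Yannakakis}. We include a proof of the form that we need.

\begin{prop}\label{prop:Y}
A $2$-connected bipartite graph with no odd theta is either basic or has a cut of two edges with a cycle on each side. A bipartite graph has no odd theta if and only if it is obtained from basic graphs by gluing and splicing.
\end{prop}

\begin{proof}
Let $\Gamma$ be $2$-connected, with no odd theta, and not basic. Take a shortest path $Q$ from a row $r$ of degree at least three to a column $y$ of degree at least three. Its interior vertices have degree two. Delete them and the edges of $Q$. The blocks of what remains form a chain $B_1,\dots,B_k$, where $B_j$ runs from $v_{j-1}$ to $v_j$, with $v_0=r$ and $v_k=y$. Neither $B_1$ nor $B_k$ is a single edge.

If $B_j$ is $2$-connected, then $v_{j-1}$ and $v_j$ are joined by two internally disjoint paths in $B_j$ and by a third path through $Q$. So they have the same type. Some block is therefore a single edge, and the first such block runs from a row $r'\ne r$ to a column. This edge and the first edge of $Q$ form the required cut.

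The cut exhibits $\Gamma$ as a splice of two smaller graphs. Neither has an odd theta, because the added vertex of degree two can be replaced by a path through the other side. The ``only if'' statement follows by induction, using gluing when $\Gamma$ is not $2$-connected.

Conversely, basic graphs have no odd theta, and gluing creates none. In a splice, the two vertices of degree three of an odd theta lie on the same side of the cut. At most one of its paths visits the other side, and that excursion can be replaced by the deleted vertex. So splicing creates no odd theta either.
\end{proof}

\begin{lemma}\label{lem:join}
The join of the incidence graphs of two hereditary families is the incidence graph of a hereditary family.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_1\cup\sigma_2$ be a nonempty set of rows, with $\sigma_k$ in $\Gamma_k$. If $\sigma_2=\emptyset$, use $\Gamma_1$. Otherwise choose a nonempty $\lambda_2\subseteq\sigma_2$ with $S(\lambda_2)\subseteq U(\sigma_2)$ in $\Gamma_2$. If $p_2\notin S(\lambda_2)$, then $\lambda_2$ works for $\sigma$. If $p_2\in S(\lambda_2)$, then exactly one row of $\sigma_2$ contains $p_2$, and it lies in $\lambda_2$. Choose a nonempty $\lambda_1\subseteq\sigma_1\cup r$ with $S(\lambda_1)\subseteq U(\sigma_1\cup r)$ in $\Gamma_1$. Then $\lambda_1$ works if $r\notin\lambda_1$, and $(\lambda_1\setminus r)\cup\lambda_2$ works if $r\in\lambda_1$.
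\end{proof}

\subsection{Main result}
Recall that a \emph{fundamental circuit system} is a cycle system formed by the fundamental circuits of a basis.

\begin{thm}\label{thm:main}
The following are equivalent for a matroid $M$.
\begin{enumerate}
\item $M$ has a cycle system.
\item $M^*$ is represented over $\F_2$ by a matrix whose bipartite graph is obtained from basic graphs by gluing and splicing, followed by joining.
\item $M^*$ is the column matroid of a strongly unimodular matrix.
\item $M$ is a contraction of a matroid that has a fundamental circuit system.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{thm:known}, $M=M(\cs)$ for some system $\cs$. Give the elements of $E$ the weights $1,2,4,\dots$, so that distinct subsets have distinct weights. Choose $\cs$ so that the total weight of its rows is as small as possible.

Suppose that $\cs$ has a split with two different traces. Replace every trace by the lightest one. This does not change the span, and by Lemma~\ref{lem:split} the result is a system. It has smaller weight, a contradiction. By Theorem~\ref{thm:split}, $\cs$ therefore has no pinch.

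We now show, by induction on $|E|$, that the graph of any system with no pinch is obtained by joining graphs that have no odd theta. By Proposition~\ref{prop:Y} this gives (2). If the system is tight, apply Theorem~\ref{thm:tight}. Otherwise it has a proper split $(J,X)$. All of the traces are equal: if $K_c+K_a=S(\lambda)$ with $\emptyset\ne\lambda\subseteq J$, then $\lambda$ would be a pinch. So $\Gamma$ is the join of the graphs of the inner and outer systems, both of which have fewer elements.

Neither of these systems has a pinch. A pinch of the outer system would be a pinch of $\cs$, since every element of the common trace lies in the same outer rows as $p$. A pinch of the inner system cannot include the row containing the free element $p$, so it too would be a pinch of $\cs$. The induction is complete.

Assume (2). By Proposition~\ref{prop:Y} and Lemmas~\ref{lem:theta}(2) and~\ref{lem:join}, the rows of the matrix form a hereditary family. Discard rows to obtain a matrix $A$ with independent rows $C_i$ and the same column matroid. Add a new element $s_i$ to each row. The enlarged family is still hereditary, and it consists of the fundamental circuits of the basis $E$ in its matroid $M^+$. Since $M$ is the contraction of $M^+$ by the new elements, (4) holds.

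Moreover, $M^+$ is regular by Theorem~\ref{thm:known}(3). Its dual has the standard binary representation $[A\mid \mathrm{Id}]$, so $A$ has a totally unimodular signing \cite[Section 10.1]{Oxley}. A square submatrix of this signing is nonsingular over $\mathbb R$ if and only if it is nonsingular over $\F_2$, and then it is triangular by Lemma~\ref{lem:theta}(1). This proves (3).

Assume (3). We may take the rows to be independent. Every nonzero minor is $\pm1$, so reduction modulo $2$ preserves both the matroid and the nonsingular submatrices. The supports of the rows are then cycles of $M$, and they form a hereditary family. They are therefore a cycle system. Finally, (4) implies (1) by Theorem~\ref{thm:known}(2).
\end{proof}

\subsection{Internally \texorpdfstring{$4$}{4}-connected matroids}
A matroid is \emph{internally $4$-connected} if it is $3$-connected and has no $3$-separation with at least four elements on each side.

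\begin{thm}\label{thm:i4c}
Let $M$ be internally $4$-connected, with at least four elements. Every cycle system of $M$ is a star system or a cone system. In particular, $M$ has a cycle system if and only if it is cographic or is the cycle matroid of a cone.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:known} and Corollary~\ref{cor:3conn}, a cycle system $\cs$ of $M$ is a tight system. So $\Gamma$ has no $4$-cycle, and it has no odd theta by Theorem~\ref{thm:tight}. Since $M$ is simple and cosimple, each row has at least three elements, of which at most one is free. Let $\Gamma^0$ be obtained from $\Gamma$ by deleting the free columns. It is connected and has minimum degree at least two.

Partition the vertices of $\Gamma^0$ into two sides, and put each free column on the side of its row. Write $I_k$ and $E_k$ for the rows and columns on side $k$. As $A$ has independent rows and represents $M^*$,
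\begin{equation}\label{eq:conn}
r_M(E_1)+r_M(E_2)-r(M)\le\operatorname{rank}A[I_2,E_1]+\operatorname{rank}A[I_1,E_2].
\end{equation}

Suppose that $\Gamma^0$ has a cut vertex, and take one of its end blocks as side~$1$. All crossing edges meet one vertex, so the right side of \eqref{eq:conn} is at most one. Each end block contains a cycle, and every cycle has at least three columns. So both sides have at least two columns, contrary to $3$-connectivity. Hence $\Gamma^0$ is $2$-connected.

Suppose that $\Gamma^0$ is not basic. By Proposition~\ref{prop:Y} it has a cut of two edges with a cycle on each side. By \eqref{eq:conn} and internal $4$-connectivity, one side has exactly three columns, and its cycle is a hexagon. Each row of the hexagon has a third element. That element is on the other side, since there is no $4$-cycle. This gives three crossing edges, a contradiction.

So $\Gamma^0$ is basic. If every column has degree at most two, then $A$ is the incidence matrix of a graph with one vertex omitted, and $\cs$ is a star system. Otherwise every row consists of two columns of $\Gamma^0$ and one free element. Form the simple graph whose vertices are the columns of $\Gamma^0$ and whose edges are the rows. Then $\cs$ is the cone system of the cone over this graph, with the columns of $\Gamma^0$ as the edges at the apex.
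\end{proof}

Whitney's theorems say that a graphic matroid is cographic exactly when the graph is planar, and that a $3$-connected simple graph is determined by its matroid. They give the following.

\begin{cor}\label{cor:graphs}
Let $G$ be a connected simple graph with at least four edges such that $M(G)$ is internally $4$-connected; for instance, $G$ may be any $4$-connected simple graph. Then $M(G)$ has a cycle system if and only if $G$ is planar or has a vertex adjacent to all others. If $G$ is not planar, it has exactly one cycle system for each such vertex, and no others.
\end{cor}

Thus $K_n$ has exactly $n$ cycle systems for $n\ge5$. The corollary also shows without a computer search that $K_{3,3}$ has none, and Theorem~\ref{thm:i4c} shows the same for $R_{10}$.

\section{Circuits as unique unions}\label{sec:unique}

By Lemma~\ref{lem:basic}(1), every circuit of a system is a unique union of rows. It is conjectured in \cite{DHMOX} that this set of rows is determined by the circuit. It is also conjectured there that if $U(I)$ is a circuit, then the elements lying in three or more rows form an independent set. We prove both statements. In the second, the set in question turns out to be empty.

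\begin{lemma}\label{lem:dep}
Suppose that $\Gamma$ has no odd theta. Let $Y\subseteq E$, and let $\mu$ be a minimal nonempty set of rows with $S(\mu)\cap Y=\emptyset$. Then each column in $Y$ has $\mu$-degree zero or two, and those of degree two form a connected graph on $\mu$.
\end{lemma}

\begin{proof}
Let $K$ be a component of the graph on $\mu$ formed by the columns in $Y$ of $\mu$-degree two. No column in $Y$ has three rows in $K$, since a spanning tree of $K$ would then give an odd theta. Suppose that $K\ne\mu$. The family is hereditary, so $S(\nu)\subseteq U(\mu\setminus K)$ for some nonempty $\nu\subseteq\mu\setminus K$. By minimality, $S(\nu)$ contains a column in $Y$. This column has one row in $\mu\setminus K$ and an odd number of rows in $K$, hence exactly one. It joins $K$ to $\mu\setminus K$, a contradiction.
\end{proof}

\begin{thm}\label{thm:unique}
Let $\cs$ be a system, and suppose that $U(\sigma)$ is a circuit $D$. Then every element has $\sigma$-degree at most two. Consequently $\sigma=\tau(D)$.
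\end{thm}

\begin{proof}
The first assertion gives $S(\sigma)=U(\sigma)$, and hence the second. We prove the first by induction on $|E|$.

\smallskip
\noindent\emph{Systems that are not tight.}
Take a proper split $(J,X)$. If $\sigma\subseteq J$, apply induction to an inner system. Otherwise let $D'$ be a circuit in the outer unique union of $\sigma\setminus J$. There are three cases.

If $\sigma\cap P=\emptyset$, then $D'\subseteq D$, so $D'=D$. Then $U(\sigma\cap J)$ is empty, so $\sigma\cap J=\emptyset$, and we apply induction to the outer system.

If $\sigma\cap P=\{i\}$, then the unique unions in the outer system and in the $i$-th inner system are $(D\setminus X)\cup p$ and $(D\cap X)\cup p$. Each contains a circuit. If one of these circuits avoided $p$, it would equal $D$, and the other unique union would be the independent set $\{p\}$. So both circuits contain $p$, and their sum is $D$. Thus both unique unions are circuits, and we apply induction to both systems.

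If $|\sigma\cap P|\ge2$, then the outer unique union is $D\setminus X$, so $D=D'$ and $D$ avoids $X$. By induction the outer degrees are at most two. In particular $\sigma\cap P=\{c,a\}$ for two rows $c$ and $a$. In the $c$-th inner system, the unique union of $(\sigma\cap J)\cup c$ lies in the circuit $K_a\cup p$, and so equals it. By induction these rows cover each element of $X$ at most twice, and they cover each element of $K_a$ once. Adding the row $a$ keeps all degrees at most two.

\smallskip
\noindent\emph{Tight systems.}
Here $\Gamma$ has no odd theta, so $\cs$ is hereditary. The subfamily $\sigma$ is thus a tight system with $D$ as a circuit, and we may assume that $\sigma=I$. Put $\tau=\tau(D)$. By Lemma~\ref{lem:dep} with $Y=E\setminus D$, all columns of $H$ are plain and the graph $G$ is connected. It remains to show that $\tau=I$.

If not, let $\omega$ be a nonempty set consisting of the rows in one component of $\Gamma-H-D$. By Lemma~\ref{lem:hub}, the edges of $G$ adjacent to $\omega$ lie in one series class. No row of $\omega$ contains a free element, so $U(\omega)$ consists of edges of $G$. Since $\cs$ is hereditary, we can choose a minimal nonempty $\mu\subseteq\omega$ such that $z=S(\mu)$ consists of edges of $G$.

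Suppose that $z$ is the edge cut of a set $\nu\subseteq\tau$. Then $S(\mu\cup\nu)$ is a nonempty codeword in $D$ whose expansion is not $\tau$, which is impossible. So some cycle of $G$ meets $z$ in an odd number of edges. That cycle contains all of $z$, because $z$ lies in one series class. We cannot have $|z|=1$, for then the codeword $z$ would lie in a row of $\tau$ and so equal it. Hence the cycle contains three elements $y_1,y_2,y_3$ of $z$.

By Lemma~\ref{lem:dep}, the rows of $\mu$ are connected through columns outside $G$. So some row of $\mu$ is joined to $y_1,y_2,y_3$ by paths that are disjoint apart from that row and have no interior vertex in $H$. Continue the second and third paths to $y_1$ along the cycle, from opposite directions. The result is an odd theta, a contradiction.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Recognition}
Theorem~\ref{thm:main} provides a short certificate for the existence of a cycle system, and Corollary~\ref{cor:graphs} decides the question for $4$-connected graphs. For a general matroid one still has to find the right representation.

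\begin{question}
Given a binary matrix, can one decide in polynomial time whether its column matroid has a strongly unimodular representation?
\end{question}

\subsection{Beyond cycle systems}
Corollary~\ref{cor:graphs} shows that further progress on Conjecture~\ref{conj:Stanley} for well connected graphs needs a weaker notion. Two candidates are the generalized cycle systems of \cite[Section 6.2]{CDMPY} and the fibre systems of \cite{Oh}.

\begin{question}
Is there a structure theorem for the matroids with generalized cycle systems? Which basic pieces are needed besides star systems and cone systems?
\end{question}

\end{document}
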